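\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}

\title{Covering sparse $r$-graphs by perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\tau(G)$ be the least number of perfect matchings whose union is $E(G)$. The generalized Berge conjecture predicts that $\tau(G)\le 2r-1$ for every $r$-graph, and the 1-factorization conjecture predicts that $\tau(G)=r$ for dense simple ones. We show that density can be replaced by a small margin in the odd cut condition. Let $G$ be an $r$-graph of order $n$, possibly with parallel edges, whose nontrivial odd cuts have at least $(1+\eps)r$ edges. There are two main results.

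1. $G$ has $r-O((\eps^{-1}\log n)^{25})$ edge-disjoint perfect matchings, and $\tau(G)\le r+O((\eps^{-1}\log n)^{25})$. So, for fixed $\eps$, these graphs satisfy the generalized Berge conjecture from polylogarithmic degree on.

2. $\tau(G)=r$ if $G$ has a simple regular spanning subgraph whose bipartite double cover is well connected. No expansion of large sets is required. The same conclusion holds if $G$ is simple and vertex-transitive, with at least polylogarithmic degree.

The proofs use Edmonds's theorem to remove random perfect matchings that meet every cut sparsely, and vector balancing to build a bipartite graph that absorbs the remaining edges.
\end{abstract}

\maketitle

\section{Introduction}
Graphs are finite and loopless, and may have parallel edges unless they are called simple. The graph under study has vertex set $V$ and even order $n\ge6$. (Regular graphs of order two or four always decompose into perfect matchings.) Logarithms are natural, and implicit constants are absolute.

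For $X\subseteq V$, the {\em cut} $\partial(X)$ consists of the edges between $X$ and $V\setminus X$. It is {\em odd} if $|X|$ is odd, and an odd cut is {\em nontrivial} if $3\le|X|\le n-3$. An {\em $r$-graph} is an $r$-regular graph whose odd cuts all have at least $r$ edges. We write $\tau(G)$ for the least number of perfect matchings whose union is $E(G)$. Thus an $r$-graph has a 1-factorization exactly when $\tau(G)=r$. The {\em bipartite double cover} $\tilde G$ has vertex set $\tilde V=\{v^+,v^-:v\in V\}$, and has edges $u^+v^-$ and $u^-v^+$ for each edge $uv$ of $G$.

Seymour \cite{Sey} extended the Berge--Fulkerson conjecture from cubic graphs to all degrees.

\begin{conjecture}[Generalized Berge--Fulkerson Conjecture]\label{GBF}
The edges of any $r$-graph can be covered exactly twice by a list of $2r$ perfect matchings.
\end{conjecture}

Mazzuoccolo \cite{Maz} showed that it is equivalent to the next statement.

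\begin{conjecture}[Generalized Berge Conjecture]\label{GB}
If $G$ is an $r$-graph, then $\tau(G)\le 2r-1$.
\end{conjecture}

For dense simple graphs, Chetwynd and Hilton \cite{CH} predicted more.

\begin{conjecture}[1-Factorization Conjecture]\label{OF}
If $G$ is a simple $r$-graph of order $n$ and $r\ge n/2$, then $\tau(G)=r$.
\end{conjecture}

For arbitrary $r$-graphs, the partial covers of Jin and Steffen \cite{JS} and of Chen and Tokar \cite{CT} give $\tau(G)=O(r\log(rn))$. The general linear bounds known to us assume density or expansion. Csaba, K\"uhn, Lo, Osthus and Treglown \cite{CKLOT} proved Conjecture \ref{OF} for large $n$. Chen, Folz and Shan \cite{CFS} recently lowered the degree condition for large simple $r$-graphs to $r\ge2\lfloor n/10\rfloor$, which is sharp. Regular graphs of even order are also known to have 1-factorizations when they are dense robust expanders \cite{KO} or strong spectral expanders of large degree \cite{FJ}. Our starting point is the following theorem of Lai, Li and Yan, which holds for every order.

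\begin{theorem}[\cite{LLY}]
Let $G$ be a simple $r$-graph of order $n$. Then $\tau(G)\le2r-1$ if $r\ge n/2$, and $\tau(G)\le4r$ if $r\ge n/3$.
\end{theorem}

For $0<\eps\le1/2$, call an $r$-graph {\em $\eps$-robust} if each nontrivial odd cut has at least $(1+\eps)r$ edges. This condition does not depend on the sizes of the two sides, so it is not an expansion condition. Our first result needs no other hypothesis.

\begin{theorem}\label{main-1}
There is a constant $C$ such that every $\eps$-robust $r$-graph $G$ of order $n$ has at least $r-C(\eps^{-1}\log n)^{25}$ edge-disjoint perfect matchings and satisfies
$$\tau(G)\le r+C(\eps^{-1}\log n)^{25}.$$
In particular, Conjecture \ref{GB} holds for $G$ if $r>C(\eps^{-1}\log n)^{25}$.
\end{theorem}

\begin{remark}\label{rem-1}
The margin may be $o(r)$. If $r/\log^{150}n\to\infty$ and the nontrivial odd cuts have at least $r+r^{29/30}$ edges, then $\tau(G)=(1+o(1))r$. Without a margin, an $r$-graph can have $\tau(G)=2r-1$ \cite{Maz}, or have no two disjoint perfect matchings \cite{Riz}.

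The error term cannot be omitted. Let $kP$ be the Petersen graph with every edge taken $k$ times, which is $\frac12$-robust. A 1-factorization of $kP$ would use each of the six perfect matchings of the Petersen graph $k/2$ times, so none exists for odd $k$. We have not optimized the exponents.
\end{remark}

The second result removes the error term under a connectivity assumption.

\begin{theorem}\label{main-2}
There is a constant $C$ with the following property. Let $G$ be an $\eps$-robust $r$-graph of order $n$. Suppose that $G$ has a simple $d$-regular spanning subgraph $H$, where $d\ge1$, such that
\begin{equation}\label{hyp}
|\partial_{\tilde H}(Z)|\ge(\eps^{-1}\log n)^C\min\{|Z|,d\}
\quad\text{for all }Z\subseteq\tilde V\text{ with }|Z|\le n.
\end{equation}
Then $\tau(G)=r$. In particular, Conjecture \ref{GBF} holds for $G$.
\end{theorem}

\begin{remark}
If $G$ is simple and $r$-regular, and \eqref{hyp} holds with $H=G$ and $\eps=1/2$, then $G$ is automatically $\frac12$-robust. Indeed, $|\partial(X)|\ge r|X|/2$ when $|X|\le r/2$, and \eqref{hyp} deals with larger sets. So a simple regular graph of even order and at least polylogarithmic degree has a 1-factorization, unless its double cover splits into two sets of more than $r/2$ vertices joined by only $r(\log n)^{O(1)}$ edges.
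\end{remark}

The proof of Theorem \ref{main-2} also gives the following.

\begin{corollary}\label{vt}
There is a constant $C$ such that every simple vertex-transitive $\eps$-robust $r$-graph of order $n$ with $r\ge(\eps^{-1}\log n)^C$ has a 1-factorization.
\end{corollary}

\begin{remark}
Robustness is needed here. For odd $k$, replace each vertex of $kP$ by a copy of $K_{3k}$, attaching one old edge to each new vertex. This gives a simple vertex-transitive $3k$-graph of order $30k$, and a 1-factorization of it would contract to one of $kP$.

Our results do not settle Conjecture \ref{GB} in full. They leave out graphs with a nontrivial odd cut of size very close to $r$, and graphs whose degree is below a power of $\log n$.
\end{remark}

The proofs run as follows. We first show that a robust fractional perfect matching is an average of perfect matchings that are {\em thin}, meaning that they have few edges in every cut. This notion is borrowed from thin spanning trees (see \cite{AGMOS}), and the argument builds on Karger's sampling method \cite{Kar}. Removing thin matchings at random keeps the graph robust until its degree is polylogarithmic, which gives Theorem \ref{main-1}.

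For Theorem \ref{main-2}, we reserve several robust bipartite graphs with a common bipartition. We add them to the leftover one at a time and repeat the removal process, until the leftover is bipartite. Such iteration is due to Knox, K\"uhn and Osthus \cite{KKO}, and Perkovi\'c and Reed \cite{PR} used a bipartite remainder in the dense case. The main work is to find the bipartition without expansion.

Section 2 develops the removal process. Section 3 constructs the bipartite graphs. Section 4 proves the results stated above.

\section{Preliminaries for Theorem \ref{main-1}}
Throughout, $\Lambda=\eps^{-1}\log n$, so that $\Lambda>3$. A {\em weighting} $y$ assigns a nonnegative real number $y_e$ to each pair $e$ of vertices. We identify a graph with the weighting given by its multiplicities. For a set $F$ of pairs, such as a cut, put $y(F)=\sum_{e\in F}y_e$. Also put $y(v,X)=\sum_{u\in X}y_{uv}$. Lower bounds on all cuts refer to $\emptyset\ne X\ne V$.

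Call $y$ {\em normalized} if $y(\partial(v))=1$ for every vertex $v$. Call it {\em $\eps$-robust} if, in addition, every nontrivial odd cut has weight at least $1+\eps$. Thus an $r$-graph $G$ is $\eps$-robust exactly when the weighting $G/r$ is.

Every cut of an $\eps$-robust weighting has weight at least $\eps$. Indeed, if $|X|\le n/2$ is even and $v\notin X$, then $X\cup\{v\}$ defines a nontrivial odd cut of weight at most $y(\partial(X))+1$.

\begin{theorem}[Edmonds \cite{Edm}]\label{edm}
A normalized weighting whose odd cuts have weight at least $1$ is a convex combination of perfect matchings of its support.
\end{theorem}

A {\em pattern} is a function $f:V\to\{0,1,-1\}$. For $e=uv$, put $f(e)=f(u)+f(v)$, and let $\|f\|_y=\sum_ey_e|f(e)|$. The next lemma follows Karger's method of counting cuts with spanning trees \cite{Kar2}.

\begin{lemma}\label{count}
Let $y$ be a weighting on $m\ge2$ vertices whose cuts have weight at least $\lambda>0$.\\
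{\em (1).} For $t\ge1$, at most $(2m)^{6t}$ patterns satisfy $\|f\|_y\le t\lambda$, and at most $(2m)^{6t}$ sets satisfy $y(\partial(X))\le t\lambda$.\\
{\em (2).} If $A\ge30\log(2m)$, then $\sum\exp(-A\|f\|_y/\lambda)\le e^{-A/2}$, the sum being over the patterns with $\|f\|_y\ge\lambda$. The corresponding sum over cuts obeys the same bound.\\
{\em (3).} Up to sign, at most one nonzero pattern has $\|f\|_y<\lambda/4$, and it takes only the values $\pm1$.
\end{lemma}
\begin{proof}
By the tree packing theorem of Nash-Williams and Tutte, there is a random spanning tree containing each pair $e$ with probability at most $2y_e/\lambda$. If $\|f\|_y\le t\lambda$, then with probability at least $1/2$ at most $4t$ tree edges have $f(e)\ne0$. For a fixed tree, at most $3(2m)^{4t}$ patterns have this property. So there are at most $6(2m)^{4t}\le(2m)^{6t}$ such patterns. Sets are counted in the same way, and (1) follows.

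The sums in (2) are at most $\sum_{j\ge1}(2m)^{6(j+1)}e^{-Aj}\le e^{-A/2}$.

A pattern as in (3) is a proper $\pm1$ coloring of the tree with probability greater than $1/2$. Two such patterns properly color a common tree, so they agree up to sign.
\end{proof}

Given $\sigma:V\to\{1,-1\}$, a weighting is {\em $\sigma$-bipartite} if it vanishes on pairs with equal signs.

\begin{lemma}\label{flow}
Let $z$ be a weighting and let $b\in\R^V$. Suppose that one of the following holds.\\
{\em (1).} $|\sum_vb_vf(v)|\le\|f\|_z$ for every pattern $f$.\\
{\em (2).} $z$ is $\sigma$-bipartite and $|\sum_{v\in X}\sigma_vb_v|\le z(\partial(X))$ for every $X\subseteq V$.\\
Then there are real numbers $g_e$ with $|g_e|\le z_e$ and $g(\partial(v))=b_v$ for all $v$.
\end{lemma}
\begin{proof}
For $f\in\R^V$ and $t>0$, let $f_t(v)$ be the sign of $f(v)$ if $|f(v)|>t$, and zero otherwise. Then $f=\int_0^\infty f_t\,dt$ and $|f(e)|=\int_0^\infty|f_t(e)|\,dt$. So (1) extends to all real $f$, and the conclusion follows from the separating hyperplane theorem.

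Under (2), write a pattern as $f=\sigma\cdot(1_X-1_Y)$ with $X$ and $Y$ disjoint. Then $\|f\|_z=z(\partial(X))+z(\partial(Y))$, so (1) holds.
\end{proof}

\begin{lemma}\label{thin}
There is $D=O(\Lambda^5)$ such that every $\eps$-robust weighting $y$ is a convex combination of perfect matchings $M$ satisfying
\begin{equation}\label{eq-thin}
|M\cap\partial(X)|\le D\,y(\partial(X))\quad\text{for all }X\subseteq V.
\end{equation}
\end{lemma}
\begin{proof}
Put $\theta=\eps/25$, $\kappa=\theta\eps/32$ and $s=C'\Lambda^5$, where $C'$ is a large constant. Let $D=2s+2/\eps$. Let $\mathcal A$ be the affine space of real vectors on the support of $y$ that sum to $1$ at every vertex. Measure distances in $\mathcal A$ by the norm $\max_e|g_e|/y_e$. Let $Q\subseteq\mathcal A$ be the convex hull of the perfect matchings in this support that satisfy \eqref{eq-thin}.

\begin{claim}\label{near}
Every $x\in\mathcal A$ at distance at most $\eps/4$ from $y$ is at distance at most $\eps/5$ from a point of $Q$.
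\end{claim}
\begin{proof}
The weighting $x$ is $\frac\eps2$-robust, so its cuts have weight at least $\eps/2$. If some nonzero pattern $f_0$ has $\|f_0\|_x<\kappa$, let $F^+$ and $F^-$ consist of the pairs in the support with $f_0(e)=2$ and $f_0(e)=-2$, respectively. Otherwise let both sets be empty. Put $F=F^+\cup F^-$.

Define a random weighting $z$ by the following independent choices. If $F^+\ne\emptyset$, choose one $e\in F^+$ with probability proportional to $x_e$, give it weight $x(F^+)$, and give the rest of $F^+$ weight zero. Treat $F^-$ in the same way. For $e\notin F$ with $x_e\ge1/s$, put $z_e=x_e$. For every other $e$, let $z_e=1/s$ with probability $sx_e$, and $z_e=0$ otherwise. Then $\E z=x$.

Let $\mathcal G$ be the event that, for all sets $X$ and all patterns $f$,
\begin{gather*}
|z(\partial(X))-x(\partial(X))|\le\theta x(\partial(X)),\\
\big|\|f\|_z-\|f\|_x\big|\le\theta\|f\|_x,\qquad
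\Big|\sum_e(z_e-x_e)f(e)\Big|\le\theta\|f\|_x.
\end{gather*}
We show that $\mathcal G$ has probability at least $1-\theta$, even given the value of any one $z_e$.

For $f=0$ and $f=\pm f_0$, the left sides vanish. In each remaining inequality, write the right side as $\theta w$. Then $w\ge\kappa$. If $f_0$ exists, Lemma \ref{count} (3) gives $w\ge\eps/8$, so the pairs of $F$ contribute an error of at most $4x(F)\le2\kappa\le\theta w/2$. A conditioned pair outside $F$ contributes at most $2/s\le\theta w/4$.

The other error terms are independent, centered and bounded by $2/s$, and their total variance is at most $2w/s$. By Bernstein's inequality, their sum exceeds $\theta w/4$ in absolute value with probability at most $2\exp(-\theta^2sw/80)$. Since $\theta^2s\kappa=\Omega(C'\Lambda)$, the assertion follows from Lemma \ref{count} (2) with $\lambda=\kappa$.

Suppose that $\mathcal G$ holds, and put $b_v=1-z(\partial(v))$. Then $|\sum_vb_vf(v)|\le\theta\|f\|_x\le2\theta\|f\|_z$. Lemma \ref{flow} gives a normalized weighting $x'$ with $|x'_e-z_e|\le2\theta z_e$. Its nontrivial odd cuts have weight at least $(1-3\theta)(1+\eps/2)\ge1$. Every perfect matching $M$ of its support has at most two edges in $F$, so for $\emptyset\ne X\ne V$,
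$$|M\cap\partial(X)|\le2+s\,z(\partial(X))\le D\,y(\partial(X)).$$
Hence $x'\in Q$ by Theorem \ref{edm}.

The conditional estimate above gives $(1-\theta)x_e\le\E[z_e\mid\mathcal G]\le x_e/(1-\theta)$. So the point $\E[x'\mid\mathcal G]$ of $Q$ differs from $x$ on each $e$ by at most $4\theta x_e\le\eps y_e/5$.
\end{proof}

In particular, $Q\ne\emptyset$. Suppose that $y\notin Q$. Then some linear functional $\phi$, of norm one on the direction space of $\mathcal A$, has $\phi(q-y)<0$ for all $q\in Q$. Choose $x$ at distance $\eps/4$ from $y$ with $\phi(x-y)=\eps/4$. Every point of $Q$ is at distance more than $\eps/4$ from $x$, contrary to Claim \ref{near}.
\end{proof}

\begin{lemma}\label{remove}
There is a constant $C_0$ with the following property. Let $G$ be an $\eps$-robust $r$-graph, let $F$ be a set of pairs, and let $\rho$ be an integer with $C_0\Lambda^{24}\le\rho\le r$. Then $G$ decomposes into $r-\rho$ perfect matchings and a $\rho$-graph $R$ with $R(F)\le2\rho\,G(F)/r$.
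\end{lemma}
\begin{proof}
Let $D=O(\Lambda^5)$ be given by Lemma \ref{thin} for $\eps/2$. Start with $G_r=G$, and write $x_j=G_j/j$. If $j>\rho$ and $x_j$ is $\frac\eps2$-robust, use Lemma \ref{thin} to choose a random perfect matching $M$ with mean $x_j$, and put $G_{j-1}=G_j-M$. If robustness fails, stop and keep $x_j$ constant from then on. At each step,
$$x_{j-1}-x_j=\frac{x_j-M}{j-1}.$$
So $x_r,\ldots,x_\rho$ is a martingale, and
\begin{equation}\label{step}
|x_{j-1}(\partial(X))-x_j(\partial(X))|\le\frac{D\,x_j(\partial(X))}{j-1}.
\end{equation}

For $k=\rho,2\rho,4\rho,\ldots$, let {\em block $k$} consist of the steps with $k<j\le2k$. Call it {\em bad} if, at one of its steps, some cut has weight at most $2$, and this weight then drops by at least $k^{-1/4}$ within the block before it exceeds $2$.

There are at most $k$ starting steps. Given the history up to a step at which the process has not stopped, Lemma \ref{count} (1) leaves at most $(2n)^{24/\eps}$ cuts to consider. For each of them, the weight stopped on exceeding $2$ is a martingale with increments at most $2D/k$. By the maximal form of Azuma's inequality, block $k$ is bad with probability at most
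$$k(2n)^{24/\eps}\exp\Big(-\frac{\sqrt k}{8D^2}\Big)\le\frac1k,$$
provided that $C_0$ is large. These bounds sum to at most $2/\rho<1/2$. By Markov's inequality, there is an outcome with no bad block and with $x_\rho(F)\le2x_r(F)$.

In this outcome, let $\mu_j$ be the minimum of $3/2$ and the weights of the nontrivial odd cuts of $x_j$. Consider a cut at some time in block $k$. If its weight has not exceeded $2$ in the block, it has lost less than $k^{-1/4}$. Otherwise, by \eqref{step}, any return to $[0,2]$ was at a value of at least $7/4$, so its weight is still at least $3/2$. Thus $\mu_j$ falls by at most $k^{-1/4}$ in block $k$, and always
$$\mu_j\ge1+\eps-7\rho^{-1/4}\ge1+\eps/2.$$
Hence the process does not stop early, and $R=G_\rho$ is as required.
\end{proof}

\section{Bipartite subgraph lemmas}
In this section $n$ is sufficiently large, and
$$\ell=\log n,\qquad L=\lceil\ell^{20}\rceil,\qquad q=\lceil\ell^2\rceil,\qquad\eta=1/q.$$
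A weighting $y$ lifts to a weighting $\tilde y$ on $\tilde V$, in which $u^+v^-$ and $u^-v^+$ both have weight $y_{uv}$. Call a normalized weighting $y$ {\em $\gamma$-linking} if $y_e\le\gamma$ for all $e$ and
\begin{equation}\label{link}
\tilde y(\partial(Z))\ge L\quad\text{whenever }|Z|\ge2L\text{ and }|\tilde V\setminus Z|\ge2L.
\end{equation}
Necessarily $\gamma\ge1/n$. We will turn a linking weighting into a robust bipartite one, using two known results. The first is the single-commodity case of R\"acke's decomposition theorem.

\begin{theorem}[R\"acke \cite{Rac}]\label{racke}
Let $N$ be a weighting with connected support on a set $W$ of at most $n$ vertices. There is a laminar family $\mathcal L$ of subsets of $W$, containing $W$, such that each vertex lies in $O(\ell)$ members and the following holds. If $\Psi\in\R^W$ satisfies $|\Psi(Y)|\le N(\partial(Y))$ for all $Y\in\mathcal L$, then $|\Psi(Y)|\le O(\ell^3)N(\partial(Y))$ for all $Y\subseteq W$.
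\end{theorem}

The second is Banaszczyk's discrepancy bound \cite{Ban}, combined with the rounding theorem of Lov\'asz, Spencer and Vesztergombi \cite{LSV}.

\begin{theorem}[\cite{Ban,LSV}]\label{balance}
Let $a_1,\ldots,a_k\in\R^m$ have Euclidean norm at most $A$, where $m\ge2$, and let $t_1,\ldots,t_k\in[-1,1]$. There are signs $\sigma_i\in\{1,-1\}$ with $\|\sum_i(\sigma_i-t_i)a_i\|_\infty=O(A\sqrt{\log m})$.
\end{theorem}

We first fix the bipartition on a small set $W$.

\begin{lemma}\label{core}
Let $y$ be $\gamma$-linking, where $\gamma\le L^{-2}$. There are partitions $V=V_1\cup\dots\cup V_q$ and $W:=V_1=W_+\cup W_-$ with the following properties.\\
{\em (1).} For all $v$ and $i$, we have $y(v,V_i)\le2\eta$ and $\eta/4\le y(v,W_\pm)\le\eta$.\\
{\em (2).} The restriction $y'$ of $y$ to pairs inside the sets $V_i$ satisfies $\|f\|_{y'}\le\|f\|_y/10$ for every pattern $f$.\\
{\em (3).} The restriction $N$ of $y$ to pairs between $W_+$ and $W_-$ satisfies
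$$N(\partial(Y))=\Omega(\eta^2)\min\{|Y|,|W\setminus Y|,L\}\quad\text{for all }Y\subseteq W.$$
\end{lemma}
\begin{proof}
Put each vertex in a uniformly random $V_i$, and give each vertex of $W$ a uniformly random sign, all independently. We show that each property holds with probability $1-o(1)$. For (1), this follows from Chernoff's bound, since $\eta/\gamma\ge\ell^{30}$.

For (2), note that $\tilde y(\partial(Z))\ge|Z|/2$ when $|Z|\le2L$. With \eqref{link}, this shows that all cuts of $\tilde y$ and of $y$ have weight at least $1/2$. Also $\|f\|_y\ge1/2$ for $f\ne0$, because $\|f\|_y$ is the weight of the cut of $\tilde y$ defined by $\{v^+:f(v)=1\}\cup\{v^-:f(v)=-1\}$.

Fix $f$ and place the vertices one at a time. Let $\xi_v$ be the sum of $y_{uv}|f(uv)|$ over earlier vertices $u$ in the same part as $v$, truncated at $4\eta$. The conditional means of the $\xi_v$ sum to at most $\eta\|f\|_y$. Since $e^t\le1+2t$ on $[0,1]$, we obtain
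$$\Pr\Big(\sum_v\xi_v>\frac{\|f\|_y}{10}\Big)\le\exp\Big(\frac{\|f\|_y}2-\frac{q\|f\|_y}{40}\Big).$$
These bounds sum to $o(1)$ over $f\ne0$, by Lemma \ref{count} (2). When (1) holds, no truncation occurs and $\sum_v\xi_v=\|f\|_{y'}$. This proves (2).

For (3), let $\omega_v$ be the sign of $v$ if $v\in W$, and zero otherwise. Put $T=\{v^{\omega_v}:v\in W\}\subseteq\tilde V$. We identify $N$ with the restriction of $\tilde y$ to $T$.

We use some auxiliary randomness. Put $\alpha=1/(8L)$ and $a=\alpha\eta/2$. Mark each vertex of $V$ independently with probability $\alpha$, and let $A\subseteq T$ consist of the copies in $T$ of marked vertices. Resample $\omega_v$ at every marked vertex, and define $T'$ from the resulting values in the same way as $T$. Then $T'$ has the distribution of $T$ and is independent of $A$. For $B\subseteq\tilde V$ and $X\subseteq A$, define
$$K_B(X)=a^{-2}\sum_{(u,v)\in B\times B}\tilde y(u,X)\,\tilde y_{uv}\,\tilde y(v,A\setminus X).$$
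This is a weighted count of walks of length three from $X$ to $A\setminus X$ with inner vertices in $B$. It is the cut function of a weighting on $A$. Write $K=K_{\tilde V}$.

\begin{claim}\label{aux}
With probability at least $1-n^{-20}$, every $X$ with $\emptyset\ne X\subsetneq A$ satisfies $K(X)\ge L/8$ and $K_{T'}(X)\ge\eta^2K(X)/8$.
\end{claim}
\begin{proof}
By Chernoff's bound, with probability at least $1-n^{-21}$ we have $a/2\le\tilde y(u,A)\le2a$ for all $u\in\tilde V$. Fix such an $A$.

Given $X$, form a set $Z$ by taking each $u\in\tilde V$ independently with probability $\tilde y(u,X)/\tilde y(u,A)$. Both $Z$ and its complement have expected size at least $1/(2a)\ge8L$. So both have at least $2L$ vertices with probability at least $1/2$. By \eqref{link},
$$4K(X)\ge\E\,\tilde y(\partial(Z))\ge L/2.$$

The mean of $K_{T'}(X)$ is $\eta^2K(X)/4$. For $v\in V$, let $c_v$ be the contribution to $K(X)$ of the terms with $v^+$ or $v^-$ as an inner vertex. Then $c_v\le16$ and $\sum_vc_v=2K(X)$. Changing the choice made at $v$ for $T'$ changes $K_{T'}(X)$ by at most $c_v$. By the bounded differences inequality,
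$$\Pr\big(K_{T'}(X)<\eta^2K(X)/8\big)\le\exp\big(-\eta^4K(X)/1024\big).$$
Since $\eta^4L=\Omega(\ell^{12})$, Lemma \ref{count} (2), applied to $K$ with $\lambda=L/8$, completes the proof.
\end{proof}

By Markov's inequality, with probability at least $1-n^{-10}$ the vector $\omega$ is such that, given $\omega$, the event in Claim \ref{aux} fails with probability at most $n^{-10}$. Fix such an $\omega$ for which the bounds on $y(v,W_\pm)$ in (1) hold. We prove (3) for this $\omega$.

Let $Y\subseteq T$ with $|Y|\le|T|/2$. If $|Y|\le8L$, then
$$N(\partial(Y))\ge|Y|(\eta/4-8L\gamma)\ge\eta|Y|/8.$$
So suppose that $|Y|>8L$, and put $X=Y\cap A$. All expectations below are over the auxiliary randomness. Both $X$ and $A\setminus X$ are nonempty with probability at least $(1-1/e)^2$. Also $K(X)\le2n/a^2\le2n^3$ always. Hence
\begin{equation}\label{lower}
\E K(X)\ge L/24,\qquad \E K_{T'}(X)\ge\eta^2\E K(X)/8-1.
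\end{equation}

A walk of length three in $T$ from $Y$ to $T\setminus Y$ leaves $Y$ at one of its three steps, and all degrees in $N$ are at most $\eta$. Its two ends lie in $A$ with probability $\alpha^2$. Therefore
$$\E K_T(X)\le(\alpha/a)^2\cdot3\eta^2N(\partial(Y))=12N(\partial(Y)).$$
A walk counted by $K_{T'}(X)$ but not by $K_T(X)$ has an inner vertex $u\notin T$ that is a copy of a marked vertex. Neither end of the walk is a copy of that same vertex: one end is adjacent to $u$, and the other lies in $T$ and on the same side of the double cover as $u$. So three distinct vertices must be marked, and
$$\E K_{T'}(X)\le12N(\partial(Y))+2\alpha\,\E K(X).$$
Since $\alpha=o(\eta^2)$, comparison with \eqref{lower} gives $N(\partial(Y))=\Omega(\eta^2L)$.
\end{proof}

We now choose the remaining signs so that the resulting degree errors can be corrected inside $W$.

\begin{lemma}\label{bip}
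Let $y$ be $\gamma$-linking, where $\gamma\le L^{-2}$. There are $\sigma:V\to\{1,-1\}$ and a $\sigma$-bipartite $\frac12$-robust weighting $y^*\le6y$.
\end{lemma}
\begin{proof}
Take the partitions from Lemma \ref{core}. Delete from $y$ all pairs inside the sets $V_i$, except those between $W_+$ and $W_-$. By Lemma \ref{core} (2) and Lemma \ref{flow} (1), we can restore the degrees by changing each remaining weight $y_e$ by at most $y_e/9$. Call the resulting normalized weighting $x$.

For $v\notin W$ and a sign $s$, put
$$p_v(s)=\tfrac12x(v,V\setminus W)+x(v,W_{-s}).$$
Then $p_v(+)+p_v(-)=1$, and both numbers lie in $[1/3,2/3]$. For $w\in W_s$, only the sign $s$ is allowed, and we put $p_w(s)=1$. Let $h_{uv}=1/2$ if $u,v\notin W$, and $h_{uv}=1$ otherwise. For each allowed choice of signs $\sigma$, define a $\sigma$-bipartite weighting $z$ by
$$z_{uv}=\frac{h_{uv}x_{uv}}{p_u(\sigma_u)p_v(\sigma_v)}\quad\text{if }\sigma_u\ne\sigma_v.$$
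Then $z\le5y$, and $z_e\ge8y_e/9$ whenever $e$ meets $W$ and its ends have opposite signs.

If $v$ receives the allowed sign $s$, its degree in $z$ exceeds $1$ by
$$b_v(s)=\sum_{u:\,\sigma_u=-s}\frac{h_{uv}x_{uv}}{p_u(-s)p_v(s)}-1\in[-1,4].$$
This expression does not depend on $\sigma_v$. For $v\notin W$, let $\pi_v^s$ be the probability vector on $W_{-s}$ given by $\pi_v^s(w)=y_{vw}/y(v,W_{-s})$. For $v\in W$, let $\pi_v^s$ be the unit vector at $v$. Put
$$\Psi=\sum_{v\in V}\sigma_v\,b_v(\sigma_v)\,\pi_v^{\sigma_v}\in\R^W.$$
Since $z$ is $\sigma$-bipartite, $\Psi(W)=-\sum_v\sigma_v$. Let $\mathcal L$ be the family given by Theorem \ref{racke} for $N$.

\begin{claim}\label{signs}
The signs can be chosen so that $\Psi(W)=0$, all $b_v(s)$ are $O(\ell^3\sqrt\gamma)$, and $\Psi(Y)=O(\ell^3)$ for all $Y\in\mathcal L$.
\end{claim}
\begin{proof}
Let $\Phi(\sigma)$ be the vector whose $O(n)$ coordinates are the numbers $\Psi(Y)$, for $Y\in\mathcal L$, and the numbers $b_v(s)/\sqrt\gamma$. Suppose first that the signs are independent with distributions $p_v$. The definition of $p_v$ gives $\E b_v(s)=0$. Since $b_v(s)$ is independent of $\sigma_v$, we get $\E\Phi=0$.

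Changing the sign of one vertex $u\notin W$ changes each $b_v(s)$ by at most $5y_{uv}$, and changes $\Psi$ by at most $20$ in $\ell_1$-norm. Each vertex lies in $O(\ell)$ members of $\mathcal L$, and $\sum_vy_{uv}^2\le\gamma$. So $\Phi$ changes by $O(\sqrt\ell)$ in Euclidean norm.

As a function of the signs outside $W$, the vector $\Phi$ is a multilinear polynomial of degree at most two. The product $\sigma_u\sigma_v$ occurs only if $x_{uv}>0$, and hence only if $u$ and $v$ lie in different parts. Fix the signs on $V_2,\ldots,V_q$ in turn. When $V_i$ is treated, the expectation of $\Phi$ over the later parts is an affine function of the signs on $V_i$, with coefficient vectors of norm $O(\sqrt\ell)$. Apply Theorem \ref{balance} with $t_v=p_v(+)-p_v(-)$. It fixes these signs while changing each coordinate of the conditional expectation by $O(\ell)$. At the end, $\|\Phi\|_\infty=O(q\ell)=O(\ell^3)$.

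In particular, the even integer $\sum_v\sigma_v$ is $O(\ell^3)$. Summing Lemma \ref{core} (1) over $v$ gives $|W|\le2\eta n$. So we can make the sum zero by changing $O(\ell^3)$ signs outside $W$. Each such change alters each coordinate of $\Phi$ by $O(1)$, and the claim follows.
\end{proof}

Fix these signs. For $v\notin W$ and $w\in W$, subtract $b_v(\sigma_v)\pi_v^{\sigma_v}(w)$ from $z_{vw}$. Since $\pi_v^s(w)\le4y_{vw}/\eta$, this change is $o(1)y_{vw}$. Every vertex outside $W$ now has degree $1$, and each $w\in W$ has degree $1+\sigma_w\Psi(w)$.

The same bound on $\pi_v^s$ gives $\Psi(w)=O(\ell^3\sqrt\gamma/\eta)=O(\ell^5/L)$. By Claim \ref{signs} and Lemma \ref{core} (3), every $Y\in\mathcal L$ therefore satisfies
$$|\Psi(Y)|\le O(\ell^5/L)\min\{|Y|,|W\setminus Y|,L\}\le O(\ell^9/L)\,N(\partial(Y)).$$
By Theorem \ref{racke}, $|\Psi(Y)|\le o(1)N(\partial(Y))$ for every $Y\subseteq W$. So Lemma \ref{flow} (2) corrects the degrees in $W$, changing each weight inside $W$ by $o(1)N_e$. We obtain a normalized $\sigma$-bipartite weighting $y^*\le6y$. It satisfies $y^*_e\ge y_e/2$ whenever $e$ meets $W$ and its ends have opposite signs.

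It remains to check that $y^*(\partial(X))\ge3/2$ when $3\le|X|\le n-3$. If one side, say $X$, has at most $2L$ vertices, then the weight is at least $|X|(1-12L\gamma)\ge3/2$. If both sides contain at least $L$ vertices of $W$, then it is $\Omega(\eta^2L)$. Otherwise we may assume that $|X|>2L$ and $|X\cap W|<L$. At least $L$ vertices of $X\setminus W$ then each send weight at least $(\eta/4-L\gamma)/2\ge\eta/10$ to $W\setminus X$, which again suffices.
\end{proof}

\begin{lemma}\label{reserve}
There is a constant $C_1$ with the following property. Let $y$ be a $\sigma$-bipartite $\frac12$-robust weighting. Let $h$ and $k$ be positive integers such that $h\ge C_1\log(kn)$ and $y_e\le1/(2kh)$ for all $e$. Then the support of $y$ contains edge-disjoint spanning $\frac15$-robust $h$-graphs $H_1,\ldots,H_k$ with $H_i(\partial(X))\le2h\,y(\partial(X))$ for all $i$ and $X$.
\end{lemma}
\begin{proof}
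Let $\partial^+(X)$ and $\partial^-(X)$ consist of the pairs of $\partial(X)$ whose end in $X$ is positive and negative, respectively. Every $\sigma$-bipartite weighting $w$ satisfies
\begin{equation}\label{flux}
\sum_{v\in X}\sigma_vw(\partial(v))=w(\partial^+(X))-w(\partial^-(X)).
\end{equation}
Independently put each pair $e$ in at most one of the graphs $S_1,S_1',\ldots,S_k,S_k'$, choosing $S_i$ with probability $hy_e/2$ and $S_i'$ with probability $hy_e$. By Chernoff's bound and Lemma \ref{count} (2), there is an outcome in which all the numbers $S_i(\partial^\pm(X))$ and $S_i'(\partial^\pm(X))$ are within $h\,y(\partial(X))/100$ of their means.

Put $z=S_i+S_i'/2$, which has mean $hy$. By \eqref{flux},
$$\Big|\sum_{v\in X}\sigma_v\big(h-z(\partial(v))\big)\Big|\le\frac{3h}{100}\,y(\partial(X))\le\frac12S_i'(\partial(X)).$$
Lemma \ref{flow} (2) gives a weighting between $S_i$ and $S_i+S_i'$ with all degrees $h$. The incidence matrix of a bipartite graph is totally unimodular. So there is an $h$-regular graph $H_i$ with $S_i\subseteq H_i\subseteq S_i\cup S_i'$, and it satisfies the stated upper bound on cuts.

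Let $X$ define a nontrivial odd cut, and put $t=\sum_{v\in X}\sigma_v$. By \eqref{flux} the signs sum to zero on $V$, so after complementing we may assume that $t\ge1$. Again by \eqref{flux},
$$H_i(\partial(X))=ht+2H_i(\partial^-(X)),\qquad y(\partial(X))=t+2y(\partial^-(X)).$$
If $t\ge3$, we are done. If $t=1$, then $y(\partial^-(X))\ge y(\partial(X))/6$, and hence
$$H_i(\partial^-(X))\ge\Big(\frac1{12}-\frac1{100}\Big)h\,y(\partial(X))\ge\frac h{10}.$$
Thus $H_i(\partial(X))\ge6h/5$.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main-1}]
Let $\rho=\min\{r,\lceil C_0\Lambda^{24}\rceil\}$. Then $G$ decomposes into $r-\rho$ perfect matchings and a $\rho$-graph $R$. This is trivial if $\rho=r$, and follows from Lemma \ref{remove} otherwise.

By Theorem \ref{edm}, applied to $R/\rho$ with a uniform choice among parallel edges, there is a random perfect matching containing each edge of $R$ with probability $1/\rho$. Take $\lceil\rho\log(\rho n)\rceil$ independent copies. The expected number of uncovered edges of $R$ is at most $1/2$, so some outcome covers $R$. Therefore
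$$\tau(G)\le r-\rho+\lceil\rho\log(\rho n)\rceil\le r+O(\Lambda^{25}).\qedhere$$
\end{proof}

Theorem \ref{main-2} and Corollary \ref{vt} both come from the next statement.

\begin{theorem}\label{main-0}
There is a constant $C_2$ with the following property. If an $\eps$-robust $r$-graph $G$ supports a $\gamma$-linking weighting with $\gamma\le\Lambda^{-C_2}$, then $\tau(G)=r$.
\end{theorem}
\begin{proof}
Both $n$ and $r$ are at least $1/\gamma\ge3^{C_2}$, so we may assume that $n$ is large. Put
$$\rho=\lceil C_0(5\Lambda)^{24}\rceil,\qquad h=11\rho,\qquad k=\lceil\log(\rho n)\rceil.$$
For large $C_2$ we have $\gamma\le L^{-2}$, $kh\gamma\le\eps/48$ and $h\ge C_1\log(kn)$. Take $\sigma$ and $y^*$ from Lemma \ref{bip}, and apply Lemma \ref{reserve} to $y^*$. This gives edge-disjoint $\sigma$-bipartite subgraphs $H_1,\ldots,H_k$ of $G$. Since $y^*\le6\gamma G$,
$$\sum_iH_i(\partial(X))\le12kh\gamma\,G(\partial(X))\le\frac\eps4\,G(\partial(X)).$$
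So $G_0=G-\sum_iH_i$ is regular of degree $r-kh\ge\rho$, and its nontrivial odd cuts have at least $(1-\eps/4)(1+\eps)r\ge(1+\eps/2)r$ edges. By Lemma \ref{remove}, with $\eps/5$ in place of $\eps$, it decomposes into perfect matchings and a $\rho$-graph $R_0$.

Let $F$ be the set of pairs whose ends have equal signs. Suppose that a $\rho$-graph $R_{i-1}$ has been defined, where $1\le i\le k$. The graph $R_{i-1}+H_i$ is $12\rho$-regular, and its nontrivial odd cuts have at least $6h/5=\frac{11}{10}\cdot12\rho$ edges. So it is $\frac\eps5$-robust. Since $H_i(F)=0$, Lemma \ref{remove} decomposes it into perfect matchings and a $\rho$-graph $R_i$ with
$$R_i(F)\le R_{i-1}(F)/6.$$

It follows that $R_k(F)\le6^{-k}\rho n/2<1$. Hence $R_k$ is a regular bipartite graph, and it has a 1-factorization by K\"onig's theorem. Together with the matchings already removed, this is a 1-factorization of $G$.
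\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Taking $|Z|=1$ in \eqref{hyp} gives $d\ge\Lambda^C$. Put $y=H/d$, and let $2L\le|Z|\le n$. If $|Z|\le d/2$, then $\tilde y(\partial(Z))\ge|Z|/2\ge L$, because $H$ is simple. Otherwise \eqref{hyp} gives $\tilde y(\partial(Z))\ge\Lambda^C/2\ge L$. So for large $C$ the weighting $y$ is $\frac1d$-linking, and Theorem \ref{main-0} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{vt}]
Being robust, $G$ is connected. By K\"onig's theorem we may assume that it is not bipartite. Then $\tilde G$ is a connected simple vertex-transitive graph of degree $r$. Watkins \cite{Wat} proved that such a graph has vertex connectivity at least $2r/3$.

Let $P$ be the adjacency matrix of $\tilde G$ divided by $r$, and let $\mu_u$ be its column at $u$. Put $\Delta=I-P$, and let $\Delta^\dagger$ be its pseudoinverse. For an edge $uv$ of $\tilde G$, define
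$$\beta(uv)=(\mu_u-\mu_v)^{\mathsf T}\Delta^\dagger(\mu_u-\mu_v)\ge0.$$
Since $r\Delta$ is the Laplacian of $\tilde G$,
$$\sum_{uv\in E(\tilde G)}\beta(uv)=r\operatorname{tr}(P\Delta^\dagger P\Delta)\le r\operatorname{tr}(P^2)=2n.$$
Call an edge {\em weak} if $\beta(uv)\ge1/(8L)$. There are at most $16Ln$ weak edges, and the set of weak edges is invariant under all automorphisms of $\tilde G$. So they form the double cover of a $j$-regular spanning subgraph $J$ of $G$, where $0\le j\le16L$. Put
$$y=\frac{G+8LJ}{r+8Lj}.$$
For large $C$ we have $8Lj\le r/3$. So $y$ is normalized, and its weights on $E(G)$ lie between $3/(4r)$ and $9L/r$. Its weights on $E(J)$ are at least $6L/r$.

We verify \eqref{link}. Let $2L\le|Z|\le n$. If $|Z|\le r/3$, then $\tilde y(\partial(Z))\ge|Z|/2\ge L$. The bound is also immediate if $|\partial_{\tilde G}(Z)|\ge2Lr$. So assume that $|Z|>r/3$ and $|\partial_{\tilde G}(Z)|<2Lr$.

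A set of vertices meeting every edge of this cut either contains one side or disconnects $\tilde G$. By K\"onig's matching theorem, the cut therefore contains a matching of size at least $r/3$. Fewer than $16L$ vertices have more than $r/4$ neighbors across the cut. So at least $r/3-16L\ge r/6$ edges of the matching avoid these vertices. For such an edge $uv$ with $u\in Z$, the Cauchy--Schwarz inequality gives
$$\frac14\le\big((\mu_u-\mu_v)^{\mathsf T}1_Z\big)^2\le\beta(uv)\cdot1_Z^{\mathsf T}\Delta1_Z\le2L\,\beta(uv).$$
All these edges are thus weak, and $\tilde y(\partial(Z))\ge L$. Hence $y$ is $\frac{9L}r$-linking. For large $C$ we have $9L/r\le\Lambda^{-C_2}$, and Theorem \ref{main-0} gives $\tau(G)=r$.
\end{proof}

\end{document}
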